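\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[a4paper,hmargin=3.2cm,vmargin=3.5cm]{geometry}
\usepackage{enumitem}
\usepackage{tikz-cd}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{mainthm}{Theorem~\ref*{thm:main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\mfR}{\mathfrak{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\diam}{diam}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title{Equivariant Borel liftings by Baire category}
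\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  We give a short proof, in full generality, of the theorem of Slutsky, Sodin and Wennman on
  equivariant Borel liftings. We apply the Runge property to non-meager sets instead of points:
  finitely many non-meager subsets of a fiber can be made to overlap by small translations taken
  from a fixed countable set. One induction along a Borel toast, with countably many options at
  each step, then leads to the lifting. The argument needs no selection theorem and no information
  about stabilizers. In particular, it dispenses with the theorems of Burgess, Becker--Kechris,
  Kuratowski--Ryll-Nardzewski and Miller on which the original proof relies.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Equivariant analysis and the lifting theorem}

In 1997, Weiss~\cite{Weiss} constructed non-constant measurable entire functions for every free
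probability measure-preserving action of \(\C\). He did so by applying Runge's theorem along a nested
sequence of Rokhlin towers. Gl\"ucksam and Weiss~\cite{GW} later treated actions of \(\C^d\).

Slutsky, Sodin and Wennman~\cite{SSW} developed this method into a general lifting theorem for Borel
actions, with the towers replaced by Borel toasts (a term from~\cite{GJKS}). For non-periodic data,
their theorem yields translation-equivariant Borel solutions of the Weierstrass and Mittag-Leffler
problems and of the \(\bar\partial\), Poisson and heat equations. Their subsequent
paper~\cite{SSW2} gives a direct proof for the Weierstrass problem, and Duckworth and
Slutsky~\cite{DS} use toasts to construct entire functions that separate orbits. We know of no second
proof of the general theorem. This note gives one that is shorter and more elementary than the first.

\subsection{An example and the idea of the proof}

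Let \(\pi\) send a meromorphic function on \(\C\) to its principal parts. Each fiber of \(\pi\) is an
orbit of the additive group \(H\) of entire functions. The problem is to choose a point in the fiber
over each non-periodic datum, in a Borel way that commutes with translations. A toast exhausts each
translation orbit by nested compact regions. The natural approach is to attach a meromorphic function
to each region so that it approximates the functions already attached to the subregions.

To do this measurably, one must select a point in each fiber, and also an element of \(H\) carrying
one given point to another. The general theorem allows an arbitrary Borel action of a Polish group
\(H\), possibly with stabilizers. In that generality, these two selections are where the deeper
descriptive set theory enters~\cite{SSW}.

We avoid both by attaching to each region a \emph{non-meager subset} of the fiber. Fix a countable
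dense set \(D\subseteq H\). Two points of a fiber need not differ by an element of \(D\). Non-meager
sets, however, can always be made to overlap by elements of \(D\), and the Runge property lets us take
these elements small (Lemma~\ref{lem:overlap}). So we choose the group elements first, from a
countable list, and obtain the points afterwards as limits of nested sets. These points form a lifting
that is equivariant up to small errors. The errors are already known as elements of \(H\), and a
convergent product in \(H\) removes them.

Several ingredients come from earlier work. The induction with summable Runge errors is that
of~\cite{Weiss,SSW}, and the device of taking the first suitable term of a dense sequence is used
in~\cite{SSW}. Measuring subsets of an orbit by category in the group goes back to
Vaught~\cite{Vaught}. Shrinking non-meager sets to a point is the standard proof of uniformization for
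sets with large sections~\cite[18.6]{Kechris}. Moving a cocycle of a hyperfinite relation into a
countable dense subgroup is a known technique; see Golodets and Sinel'shchikov~\cite{GS} for the
ergodic setting, and Bezuglyi and Sanadhya~\cite{BS} for Borel cocycles of the odometer. Our
contribution is to run the shrinking argument along the toast, with Lemma~\ref{lem:overlap} as the
inductive step.

\section{The result}

\subsection{Standing assumptions}\label{sec:assumptions}

We work in the setting of~\cite[Sections~4.2 and~4.3]{SSW}.

\paragraph{1.} A locally compact Polish group \(G\) has Borel actions on standard Borel spaces \(X\),
\(Y\) and \(Z\), and the action on \(X\) is free. The map \(\pi:Z\to Y\) is a \(G\)-equivariant Borel
surjection.

\paragraph{2.} The group \(G\) acts continuously on a Polish group \(H\) by automorphisms \(\tau^g\).
We view \(H\) and \(G\) as subgroups of the Polish group \(H\rtimes_\tau G\), so that
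\(ghg^{-1}=\tau^g(h)\). The action of \(G\) on \(Z\) is the restriction of a Borel action of
\(H\rtimes_\tau G\), whose \(H\)-orbits are exactly the fibers of \(\pi\).

\paragraph{3.} To each compact \(K\subseteq G\) corresponds a seminorm
\(\norm{\cdot}_K:H\to[0,\infty)\). This means that \(\norm{e}_K=0\),
\(\norm{h^{-1}}_K=\norm{h}_K\) and \(\norm{hh'}_K\le\norm{h}_K+\norm{h'}_K\). These seminorms form a
\emph{\(\tau\)-family} generating the topology of \(H\):
\begin{enumerate}[label=(N\arabic*),leftmargin=1.4cm,itemsep=0pt]
\item\label{N1} \(\norm{h}_K\le\norm{h}_{K'}\) if \(K\subseteq K'\);
\item\label{N2} \(\norm{\tau^g(h)}_K=\norm{h}_{Kg}\);
\item\label{N3} the pseudometrics \(\norm{h'h^{-1}}_K\) generate the topology of \(H\);
\item\label{N4} a sequence that is Cauchy for each of these pseudometrics converges.
\end{enumerate}
Condition~\ref{N3} is imposed in~\cite[Section~4.2]{SSW}, and the proof given there uses it through
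\cite[Lemma~4.8]{SSW}.

\paragraph{4.} The class \(\mfR\) consists of compact subsets of \(G\) and is invariant under right
translations. The seminorms have the \emph{\(\mfR\)-Runge property} if, whenever
\(K_1,\dots,K_m\in\mfR\) are pairwise disjoint, \(h_1,\dots,h_m\in H\) and \(\epsilon>0\), some
\(h\in H\) satisfies \(\norm{hh_i^{-1}}_{K_i}<\epsilon\) for all \(i\).

\subsection{The main theorem}

The following is~\cite[Theorem~4.10]{SSW}. Toasts are recalled in Definition~\ref{def:toast}.

\begin{mainthm}
  Suppose that the seminorms have the \(\mfR\)-Runge property and that \(X\) carries a Borel
  \(\mfR\)-toast. Then every \(G\)-equivariant Borel map \(\phi:X\to Y\) can be written as
  \(\pi\circ\psi\) with \(\psi:X\to Z\) Borel and \(G\)-equivariant.
  \[
    \begin{tikzcd}[ampersand replacement=\&]
      X \arrow[r,dashed,"\psi"] \arrow[dr,"\phi"'] \& Z \arrow[d,"\pi"]\\
      \& Y
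    \end{tikzcd}
  \]
\end{mainthm}

When \(X\) is the free part of \(Y\) and \(\phi\) is the inclusion, this gives an equivariant Borel
right inverse of \(\pi\) on the free part, as in~\cite[Corollary~4.11]{SSW}.

\subsection{Comparison with the original proof}

The proof in~\cite{SSW} has three stages. The first is an equivariant uniformization lemma for spaces
that carry a complete family of pseudometrics with a Borel form of the Runge property. The second
constructs such pseudometrics on \(Z\) as infima over \(H\), and shows that they separate points, are
complete and are Borel. This uses Miller's theorem that stabilizers are closed, the Becker--Kechris
theorem on the Borel dependence of stabilizers on the point~\cite[Theorem~7.1.2]{BK}, and the
Kuratowski--Ryll-Nardzewski theorem. The third derives the Borel form of the Runge property, starting
from Burgess's theorem on Borel transversals.

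None of these stages or theorems is needed here, and we use no result from~\cite{SSW}. Our outside
input consists of the textbook facts in Section~\ref{sec:facts}. We do not pursue the additional
closeness estimate of~\cite[Remark~4.6]{SSW}, which is not part of the theorem.

\section{Descriptive set-theoretic preliminaries}

\subsection{Polish and Borel spaces}\label{sec:facts}

We use the following facts from Kechris's textbook~\cite{Kechris}. A set is \emph{analytic} if it is
the image of a standard Borel space under a Borel map.
\begin{enumerate}[label=(\Alph*),leftmargin=1.1cm]
\item\label{suslin} An analytic set with analytic complement is Borel. A map between standard Borel
  spaces with analytic graph is Borel (Suslin; 14.11 and 14.12).
\item\label{category} A non-meager Borel subset of a Polish space \(H\) is comeager in some non-empty
  open set (8.26). If \(Z\) is standard Borel and \(A\subseteq Z\times H\) is Borel, then the set of
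  \(z\) whose section \(A_z\) is non-meager is Borel (Montgomery--Novikov; 16.1).
\item\label{refine} Let \(\cT\) be a Polish topology. Call a finer Polish topology with the same Borel
  sets a \emph{refinement} of \(\cT\). A Borel map into a second countable space is continuous in some
  refinement (13.11). Countably many refinements together generate a refinement (13.3).
\end{enumerate}

The next lemma is a standard consequence of~\ref{refine}.

\begin{lemma}\label{lem:topology}
  Let \(S\) be a countable group acting on \(Z\) by Borel maps. The Borel structure of \(Z\) comes from
  a Polish topology in which \(S\) acts by homeomorphisms and the fibers of \(\pi\) are closed.
\end{lemma}

\begin{proof}
  Fix compatible Polish topologies on \(Y\) and \(Z\), and call the latter \(\cT\). Choose a refinement
  \(\cT'\) that makes \(z\mapsto(\pi(z),(sz)_{s\in S})\) continuous as a map into \(Y\times(Z,\cT)^S\).
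  Every translate \(s\cT'\) then contains \(\cT\), and so is a refinement of \(\cT\). Take the topology
  generated by these translates.
\end{proof}

\subsection{Borel toasts}

\begin{definition}[{\cite[Definition~3.2]{SSW}}]\label{def:toast}
  Let \(\cC_n\subseteq X\), \(n\ge0\), be Borel sets and \(\lambda_n:\cC_n\to\mfR\) be Borel maps. For
  \(c\in\cC_n\), call \(\lambda_n(c)\cdot c\) the \emph{region} of \emph{level} \(n\) with
  \emph{center} \(c\), and call \((\inter\lambda_n(c))\cdot c\) its interior. These data form a
  \emph{Borel \(\mfR\)-toast} if:
  \begin{enumerate}[label=(T\arabic*),leftmargin=1.4cm,itemsep=0pt]
  \item\label{T1} regions of the same level with different centers are disjoint;
  \item\label{T2} if regions of different levels meet, the higher one contains the lower one;
  \item\label{T3} each region of level \(n\) lies in a region of level \(n+1\);
  \item\label{T4} any two regions in the same \(G\)-orbit lie in the interior of one region whose level
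    exceeds both of theirs;
  \item\label{T5} one neighborhood \(U\) of the identity lies in all the sets \(\lambda_n(c)\);
  \item\label{T6} the regions cover \(X\);
  \item\label{T7} the maps \(\lambda_n\) take countably many values, and only countably many elements
    of \(G\) carry a center to a center.
  \end{enumerate}
\end{definition}

We regard a toast as a forest on the standard Borel space \(V=\{(n,c):c\in\cC_n\}\). For a vertex
\(v=(n,c)\), write
\[
  |v|=n,\qquad c_v=c,\qquad \lambda_v=\lambda_n(c),\qquad R_v=\lambda_v\cdot c_v.
\]
Note that \(c_v\in R_v\). The \emph{parent} of \(v\) is the unique vertex \(v^+\) of level \(|v|+1\)
with \(R_v\subseteq R_{v^+}\), and \(v\) is a \emph{child} of \(v^+\). We write \(v\preceq w\) if \(w\)
is one of \(v,v^+,v^{++},\dots\). By~\ref{T1} and~\ref{T3},
\begin{equation}\label{eq:ancestor}
  \text{if \(|v|\le|w|\) and \(R_v\cap R_w\ne\varnothing\), then \(v\preceq w\).}
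\end{equation}
For \(v\preceq w\), freeness lets us define \(g_{vw}\in G\) by \(c_v=g_{vw}\cdot c_w\). Then
\(g_{uw}=g_{uv}g_{vw}\) for \(u\preceq v\preceq w\). Put
\[
  g_v=g_{vv^+},\qquad L_v=\lambda_vg_v .
\]
Thus \(R_v=L_v\cdot c_{v^+}\), so \(L_v\) is the region of \(v\) as seen from the center of its parent.
The following routine facts also underlie the proof in~\cite{SSW}.

\begin{lemma}\label{lem:forest}
  \leavevmode
  \begin{enumerate}[label={\rm(\alph*)},leftmargin=1.1cm,itemsep=0pt]
  \item A vertex \(w\) has finitely many children \(v\), and their sets \(L_v\) are pairwise disjoint
    members of \(\mfR\).
  \item If \(v\in V\) and \(K\subseteq G\) is compact, then \(K\cdot c_v\subseteq R_w\) for all but
    finitely many \(w\succeq v\).
  \item The maps \(v\mapsto v^+\), \(v\mapsto g_v\), \(v\mapsto L_v\) and
    \(w\mapsto\{g_v:v^+=w\}\) are Borel, and the last three take countably many values.
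  \end{enumerate}
\end{lemma}

\begin{proof}
  (a) The sets \(L_v\) belong to \(\mfR\) by invariance and are disjoint by~\ref{T1}. Hence the sets
  \(Ug_v\subseteq L_v\) are disjoint. The points \(g_v\) lie in the compact set \(\lambda_w\), so there
  are finitely many of them.

  (b) The sets \(\{g:g\cdot c_v\in R_w\}=\lambda_wg_{vw}^{-1}\) increase with \(w\succeq v\). Their
  interiors cover \(G\) by~\ref{T6}, \ref{T4} and~\eqref{eq:ancestor}. Now use the compactness of
  \(K\).

  (c) By~\eqref{eq:ancestor}, a vertex \(w\) of level \(n+1\) has a child \(v\) with \(g_v=g\) exactly
  when \(g\cdot c_w\in\cC_n\) and \(g\in\lambda_w\). That child is \((n,g\cdot c_w)\). For each \(g\)
  this is a Borel condition on \(w\), and by~\ref{T7} only countably many \(g\) and \(\lambda_w\) occur.
\end{proof}

\section{Equivariant Borel liftings}

Fix a Borel \(\mfR\)-toast, a \(G\)-equivariant Borel map \(\phi:X\to Y\) and a countable dense set
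\(D\subseteq H\), and assume the \(\mfR\)-Runge property. For \(x\in X\), let
\(F(x)=\pi^{-1}(\phi(x))\). This is a single \(H\)-orbit, and \(gF(x)=F(g\cdot x)\) for \(g\in G\).

Section~\ref{sec:large} restates the Runge property in terms of non-meager sets.
Section~\ref{sec:errors} constructs a lifting with small errors, and Section~\ref{sec:removal} removes
them.

\subsection{Large sets and the Runge property}\label{sec:large}

\begin{definition}
  A Borel set \(B\subseteq Z\) is \emph{large at \(x\)} if \(\{h\in H:hz\in B\}\) is non-meager in
  \(H\), where \(z\in F(x)\).
\end{definition}

Changing \(z\) translates this subset of \(H\) on the right, so the choice of \(z\) does not matter.
The space \(Z\) is large at \(x\), and every set that is large at \(x\) meets \(F(x)\). If a countable
union of Borel sets is large at \(x\), then so is one of them.

\begin{lemma}\label{lem:large}
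  Let \(B\subseteq Z\) be Borel. The set of \(x\) at which \(B\) is large is Borel. If \(B\) is large
  at \(x\) and \(g\in G\), then \(gB\) is large at \(g\cdot x\).
\end{lemma}

\begin{proof}
  The set \(A\) of those \(z\) for which \(\{h:hz\in B\}\) is non-meager is Borel by~\ref{category},
  and it is a union of fibers of \(\pi\). So \(\pi(A)\) and \(\pi(Z\setminus A)\) are complementary
  analytic subsets of \(Y\), and \(\phi^{-1}(\pi(A))\) is Borel by~\ref{suslin}. The second claim
  follows from the identity \(\{h:hgz\in gB\}=\tau^g(\{h:hz\in B\})\).
\end{proof}

The next lemma is our only use of the Runge property.

\begin{lemma}\label{lem:overlap}
  Let \(B_1,\dots,B_m\) be large at \(x\), let \(K_1,\dots,K_m\in\mfR\) be pairwise disjoint, and let
  \(\epsilon>0\). There are \(a_i\in D\) with \(\norm{a_i}_{K_i}<\epsilon\) such that
  \(\bigcap_ia_i^{-1}B_i\) is large at \(x\).
\end{lemma}

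\begin{proof}
  Fix \(z\in F(x)\). Each set \(M_i=\{k\in H:kz\in B_i\}\) is comeager in a non-empty open set \(O_i\).
  Pick \(h_i\in O_i\), and take \(h\in H\) with \(\norm{hh_i^{-1}}_{K_i}<\epsilon\) for all \(i\). The
  set
  \[
    \{a\in H:\norm{a}_{K_i}<\epsilon\text{ and }ah\in O_i\}
  \]
  is open and contains \(h_ih^{-1}\), so it contains some \(a_i\in D\). Then
  \(\bigcap_ia_i^{-1}O_i\) is an open neighborhood of \(h\), and
  \(\bigcap_ia_i^{-1}M_i=\{k:kz\in\bigcap_ia_i^{-1}B_i\}\) is comeager in it.
\end{proof}

\subsection{Liftings with small errors}\label{sec:errors}

An equivariant lifting would satisfy \(\psi(c_v)=g_v\psi(c_{v^+})\) for every vertex \(v\). We first
solve these equations up to errors \(a_v\in H\). Once the errors are chosen, we use the following
elements of \(H\rtimes_\tau G\), defined for \(v\in V\) and \(w\succeq v\):
\begin{equation}\label{eq:s}
  s_v=g_va_v,\qquad s_{vv}=e,\qquad s_{vw^+}=s_{vw}s_w .
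\end{equation}
In words, \(s_{vw}\) is the product of the \(s_u\) along the path from \(v\) to \(w\), with \(w\)
omitted. It belongs to the coset \(Hg_{vw}\), so it maps \(F(c_w)\) onto \(F(c_v)\).

\begin{proposition}\label{prop:errors}
  There are Borel maps \(v\mapsto a_v\in D\) and \(v\mapsto z_v\in F(c_v)\) such that, for all
  \(v\in V\),
  \[
    \norm{a_v}_{L_v}<2^{-|v|}\qquad\text{and}\qquad z_v=s_vz_{v^+}.
  \]
\end{proposition}

\begin{proof}
  Let \(S\le H\rtimes_\tau G\) be the countable group generated by \(D\) and the elements \(g_v\). Give
  \(Z\) the topology of Lemma~\ref{lem:topology}. Fix a complete compatible metric and a countable base
  \(\cB\) of non-empty open sets.

  \smallskip\noindent\emph{The induction.} By induction on the level of \(w\), we choose a set
  \(B_w\in\cB\), together with elements \(a_v\in D\) for the children \(v\) of \(w\), so that
  \begin{enumerate}[label=(\roman*),leftmargin=1.2cm,itemsep=0pt]
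  \item \(\norm{a_v}_{L_v}<2^{-|v|}\) and \(s_vB_w\subseteq B_v\) for each child \(v\) of \(w\);
  \item \(\diam(s_{uw}B_w)<2^{-|w|}\) for each \(u\preceq w\);
  \item \(B_w\) is large at \(c_w\).
  \end{enumerate}
  For each child \(v\), the set \(g_v^{-1}B_v\) is large at \(c_w\) by Lemma~\ref{lem:large}. Apply
  Lemma~\ref{lem:overlap} to these sets and the disjoint compact sets \(L_v\). It gives \(a_v\in D\)
  with \(\norm{a_v}_{L_v}<2^{-|v|}\) such that the open set
  \[
    W=\bigcap_va_v^{-1}g_v^{-1}B_v=\bigcap_vs_v^{-1}B_v
  \]
  is large at \(c_w\). If \(w\) has no children, as happens at level \(0\), then \(W=Z\). The elements
  \(s_{uw}\), \(u\preceq w\), are now determined. There are finitely many of them and they act
  continuously, so \(W\) is a union of sets from \(\cB\) that satisfy (ii). One of these countably many
  sets is large at \(c_w\), and it can serve as \(B_w\).

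  To make the choices Borel, record for each child \(v\) of \(w\) the data \(g_v\), \(L_v\), \(B_v\)
  and \(\{s_{uv}:u\preceq v\}\). The children are distinguished by their elements \(g_v\). The record
  takes countably many values, and it is a Borel function of \(w\) by Lemma~\ref{lem:forest}(c) and
  induction. For each value, enumerate the countably many candidates \(((a_v)_v,B_w)\), and choose the
  first one that satisfies (i)--(iii). For a fixed level, record and candidate, only (iii) depends on
  \(w\), and it is a Borel condition by Lemma~\ref{lem:large}. Hence \(B_w\), the elements \(a_v\) and
  the set \(\{s_{uw}:u\preceq w\}\) depend on \(w\) in a Borel way.

  \smallskip\noindent\emph{The limit.} Fix a point \(p(B)\) in each \(B\in\cB\). As \(w\) runs through
  \(v,v^+,v^{++},\dots\), the sets \(s_{vw}B_w\) decrease by (i), their diameters tend to zero by (ii),
  and each of them meets the closed set \(F(c_v)\) by (iii). Therefore
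  \[
    z_v=\lim_{w}s_{vw}\,p(B_w)
  \]
  exists and belongs to \(F(c_v)\). The map \(v\mapsto z_v\) is Borel, being a pointwise limit of Borel
  maps. Since \(s_{vw}=s_vs_{v^+w}\) for \(w\succeq v^+\) and \(s_v\) acts continuously, we get
  \(z_v=s_vz_{v^+}\).
\end{proof}

\subsection{Removing the errors}\label{sec:removal}

\begin{theorem}[Slutsky--Sodin--Wennman]\label{thm:main}
  In the setting of Section~\ref{sec:assumptions}, suppose that the seminorms have the \(\mfR\)-Runge
  property and that \(X\) carries a Borel \(\mfR\)-toast. Then every \(G\)-equivariant Borel map
  \(\phi:X\to Y\) can be written as \(\pi\circ\psi\) with \(\psi:X\to Z\) Borel and \(G\)-equivariant.
\end{theorem}

\begin{proof}
  Take \(a_v\) and \(z_v\) from Proposition~\ref{prop:errors}. For \(v\preceq w\), let
  \(h_{vw}=g_{vw}s_{vw}^{-1}\in H\). By~\eqref{eq:s},
  \[
    h_{vw^+}h_{vw}^{-1}=g_{vw^+}\,s_w^{-1}\,g_{vw}^{-1}
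    =g_{vw^+}\,a_w^{-1}\,g_{vw^+}^{-1}=\tau^{g_{vw^+}}(a_w^{-1}).
  \]
  Fix \(v\) and a compact set \(K\subseteq G\). For all but finitely many \(w\succeq v\) we have
  \(K\cdot c_v\subseteq R_w\), which by freeness means that \(Kg_{vw^+}\subseteq L_w\). For these \(w\),
  conditions~\ref{N2} and~\ref{N1} give
  \[
    \norm{h_{vw^+}h_{vw}^{-1}}_K=\norm{a_w}_{Kg_{vw^+}}\le\norm{a_w}_{L_w}<2^{-|w|}.
  \]
  By~\ref{N4}, the limit \(h_v=\lim_wh_{vw}\) exists in \(H\). It is Borel in \(v\), again as a
  pointwise limit of Borel maps. For \(w\succeq v^+\) we have \(h_{vw}=g_vh_{v^+w}s_v^{-1}\), and
  therefore \(h_v=g_vh_{v^+}s_v^{-1}\). So the points \(\zeta_v=h_vz_v\in F(c_v)\) satisfy
  \[
    \zeta_v=g_vh_{v^+}s_v^{-1}z_v=g_vh_{v^+}z_{v^+}=g_v\zeta_{v^+}.
  \]
  It follows that \(\zeta_v=g_{vw}\zeta_w\) whenever \(v\preceq w\).

  By~\ref{T6}, every point of \(X\) has the form \(g\cdot c_v\). Define
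  \[
    \psi(g\cdot c_v)=g\zeta_v .
  \]
  To see that this is well defined, suppose that \(g\cdot c_v=g'\cdot c_{v'}\). By
  Lemma~\ref{lem:forest}(b) and~\eqref{eq:ancestor}, some \(w\) satisfies \(v\preceq w\) and
  \(v'\preceq w\). Freeness gives \(gg_{vw}=g'g_{v'w}\), and applying both sides to \(\zeta_w\) gives
  \(g\zeta_v=g'\zeta_{v'}\).

  The map \(\psi\) is equivariant by its definition, and \(\pi\circ\psi=\phi\) because
  \(g\zeta_v\in F(g\cdot c_v)\). Its graph is the image of \(G\times V\) under the Borel map
  \((g,v)\mapsto(g\cdot c_v,g\zeta_v)\), so \(\psi\) is Borel by~\ref{suslin}.
\end{proof}

\end{document}
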